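\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Multi-time and multi-source distributions in directed percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scaling limit of Brownian directed percolation, the directed landscape. We give a formula for the joint distribution of the height at any finite set of space-time points. The initial profile may be any upper semicontinuous function of subquadratic growth, and further sources may be placed at later times. Earlier multi-time formulas required a special or a compactly supported profile. We also compute the joint law of two values of the Airy sheet whose end points do not cross. This completes the determination of its two-point distribution.
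\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

Let $B_j$, $j\in\Z$, be independent two-sided standard Brownian motions. For $\mu\le\mu'$ and $n<n'$, the passage time in Brownian directed percolation is
\begin{equation}\label{H}
H(\mu,n;\mu',n')=\sup_{\mu=\tau_n\le\dots\le\tau_{n'}=\mu'}\ \sum_{j=n+1}^{n'}\big(B_j(\tau_j)-B_j(\tau_{j-1})\big).
\end{equation}
Dauvergne, Ortmann and Vir\'ag, \cite{DOV}, proved that as $M\to\infty$,
\begin{equation}\label{DL}
\frac{H(sM+2yM^{2/3},[sM];tM+2xM^{2/3},[tM])-2(t-s)M-2(x-y)M^{2/3}}{M^{1/3}}\to\LL(y,s;x,t)
\end{equation}
in distribution, uniformly on compact subsets of $\{s<t\}$. The continuous random function $\LL$ is the directed landscape. We want formulas for its joint distributions.

Johansson, \cite{Jo17}, following a replica computation of Dotsenko, \cite{Dot}, found the limiting law of two passage times from a common starting point, that is, the law of $\LL(0,0;x_k,t_k)$, $k=1,2$, with $t_1<t_2$. The formula was simplified in \cite{Jo19}. It was extended to any number of times by Johansson and Rahman, \cite{JR21}, and by Liu, \cite{Liu}, who also treated the flat profile. For Brownian profiles see \cite{JR22}, \cite{Rah}, and for periodic models \cite{BL}, \cite{BLL}. At a single time, general profiles are covered by the formula of Matetski, Quastel and Remenik for the KPZ fixed point, \cite{MQR}, \cite{NQR}. For several times the most general result is that of Liao and Liu, \cite{LL}, for profiles that equal $-\infty$ outside a compact set. They leave open the extension to all upper semicontinuous profiles of subquadratic growth. Our main theorem gives this extension, and it also allows sources at positive times.

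Fix points $p_k=(x_k,t_k)$, $1\le k\le m$, with $0<t_1\le\dots\le t_m$ and $x_k<x_{k+1}$ when $t_k=t_{k+1}$. Fix levels $a_k\in\R$ and a set $\mathcal I\subset\{1,\dots,m\}$, possibly empty, of indices of sources. For a profile $\hh$, the height is
\begin{equation}\label{height}
h(x,t)=\max\Big\{\sup_{y\in\R}\,[\hh(y)+\LL(y,0;x,t)],\ \max_{i\in\mathcal I,\ t_i<t}[a_i+\LL(p_i;x,t)]\Big\}.
\end{equation}
When $\mathcal I=\emptyset$ this is the KPZ fixed point started from $\hh$, \cite{NQR}. Put
\begin{equation}\label{meas}
d\mathsf m_k(\theta)=\frac{d\theta}{2\pi i\,\theta(1-\theta)}\ \text{ on }|\theta|=\tfrac12\ \text{ if }k\notin\mathcal I,
\qquad
d\mathsf m_k(\theta)=\frac{d\theta}{2\pi i\,(\theta-1)}\ \text{ on }|\theta|=2\ \text{ if }k\in\mathcal I .
\end{equation}

\begin{theorem}\label{thm1}
Let $\hh:\R\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$, and assume that
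\begin{equation}\label{growth}
\limsup_{|y|\to\infty}\frac{\hh(y)}{y^2}<\frac3{4t_m}.
\end{equation}
Let $X=\{(k,u);\,1\le k\le m,\ u>a_k\}$ and let $\mathcal M_\theta$ be the kernel (\ref{M}) below. Then
\begin{equation}\label{main}
\PP[h(p_k)\le a_k\text{ for all }k\notin\mathcal I]=\int\det(I+\mathcal M_\theta)_{L^2(X)}\prod_{k=1}^md\mathsf m_k(\theta_k).
\end{equation}
The determinant is defined by its Fredholm series, which converges absolutely and uniformly in $\theta$.
\end{theorem}

We now define the kernel. Let $\Gamma_d$ be the line $\re w=d$, oriented upwards. If $t\ne0$ or $x>0$, set
\begin{equation}\label{S}
S_{t,x}(a)=\frac1{2\pi i}\int_{\Gamma_d}e^{tw^3/3+xw^2-aw}\,dw,\qquad td+x>0 .
\end{equation}
For $t=0$ this is the heat kernel. For $t>0$ it equals $t^{-1/3}e^{2x^3/3t^2+xa/t}\mathrm{Ai}(t^{-1/3}(a+x^2/t))$, and $S_{-t,x}(-a)=S_{t,x}(a)$. For $p=(x,t)$ and $p'=(x',t')$ write $S(p,u;p',v)=S_{t'-t,x'-x}(v-u)$. On $\{1,\dots,m\}\times\R$ define
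\begin{equation}\label{FR}
F(k,u;l,v)=1(k<l)S(p_k,u;p_l,v),\qquad R(k,u;l,v)=1(t_k>t_l)S(p_k,u;p_l,v).
\end{equation}
The profile enters through a hitting kernel as in \cite{MQR}. Let $\mathbf B$ be a two-sided Brownian motion of variance $2|y|$ with $\mathbf B(0)=b$. Let $\tau_+$ be the first $y\ge0$, and $\tau_-$ the last $y\le0$, at which $\mathbf B(y)\le\hh(y)$. Given $(k,u)$ and $(l,v)$, put
\begin{align*}
\varphi(y,b)&=S(p_k,u;(y,0),b), &\hat\varphi(b)&=\EE_b[\varphi(\tau_-,\mathbf B(\tau_-));\,\tau_->-\infty],\\
\psi(y,b)&=S((y,0),b;p_l,v), &\hat\psi(b)&=\EE_b[\psi(\tau_+,\mathbf B(\tau_+));\,\tau_+<\infty],
\end{align*}
and
\begin{equation}\label{K}
K(k,u;l,v)=\int_\R\big[\varphi(0,b)\hat\psi(b)+\hat\varphi(b)\psi(0,b)-\hat\varphi(b)\hat\psi(b)\big]\,db .
\end{equation}
Let $\chi_+$ and $\chi_-$ be multiplication by $1(u>a_k)$ and $1(u\le a_k)$. Let $\Lambda,W,c,\hat c$ be multiplication by
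\begin{equation}\label{coef}
\Lambda_k=\theta_k-1,\quad W_k=\prod_{j:\,t_j<t_k}\theta_j^{-1},\quad
c_k=(1-\theta_k^{-1})\prod_{j>k:\,t_j=t_k}\theta_j^{-1},\quad \hat c_k=c_k\prod_{j:\,t_j=t_k}\theta_j .
\end{equation}
Then
\begin{equation}\label{M}
\mathcal M_\theta=\chi_+\Big[W(I-R\chi_+\hat c)^{-1}K-(I+R\chi_-c)^{-1}F\Big]\chi_+\Lambda .
\end{equation}
Since $R$ is strictly block triangular, both inverses are finite geometric sums.

Theorem \ref{thm1} concerns a single height function. It does not give the joint law of passage times that have different starting points and different end points. Finding this law is posed as a problem in \cite{BGW}, and for the Airy sheet $\mathcal S(y,x)=\LL(y,0;x,1)$ it is discussed in \cite[Section 6.7]{QM}. If $y_1\le y_2$ and $x_1\ge x_2$, then by shift invariance, \cite{BGW}, \cite{Dau}, the pair $\mathcal S(y_k,x_k)$, $k=1,2$, has the law of the parabolic Airy process at the points $x_k-y_k$. We know of no earlier formula in the remaining case $y_1<y_2$, $x_1<x_2$. It is contained in our second theorem, with $L=m=2$ and $\mathcal J=\R$.

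\begin{theorem}\label{thm2}
Let $y_1<\dots<y_L$ and $x_1<\dots<x_m$, let $a_1,\dots,a_{m-1},a_2',\dots,a_L'\in\R$, and let $\mathcal J$ be an interval. Then, for $d$ sufficiently large,
\begin{align}\label{sheet}
&\PP\big[\mathcal S(y_1,x_k)\le a_k\text{ for }k<m,\ \ \mathcal S(y_i,x_m)\le a_i'\text{ for }i>1,\ \ \mathcal S(y_1,x_m)\in\mathcal J\big]\\
&\qquad=\int_{\mathcal J}\bigg(\frac1{2\pi i}\int_{\Gamma_{-d}}e^{-\zeta^3/3-(x_m-y_1)\zeta^2+a_m\zeta}\,\Xi(\zeta)\,d\zeta\bigg)da_m ,\notag
\end{align}
where $\Xi$, which depends on $a_m$, is given by (\ref{Xi}) below.
\end{theorem}

To define $\Xi$, let $q_i=(y_i,0)$ and $f_i\in\R$, $1\le i\le L$. Put $\Psi_L(b;l,v)=S(q_L,b;p_l,v)$ and
\begin{align}
\Psi_i(b;l,v)&=\int_{f_{i+1}}^\infty S(q_i,b;q_{i+1},b')\Psi_{i+1}(b';l,v)\,db',\qquad i<L,\label{Psi}\\
\tilde K(k,u;l,v)&=\sum_{i=1}^L\int_{-\infty}^{f_i}S(p_k,u;q_i,b)\Psi_i(b;l,v)\,db .\label{Kt}
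\end{align}
In Theorem \ref{thm2} we take $p_k=(x_k,1)$, $f_1=0$ and $f_i=a_m-a_i'$ for $i>1$. Let $\Psi_i^\zeta$ and $\tilde K^\zeta$ be defined in the same way after inserting the factor $(w-\zeta)^{-t}$ in (\ref{S}). Here $t\in\{-1,0,1\}$, and for $t=1$ the contour lies to the right of $\zeta$. With $\mathcal M^\zeta=F-\tilde K^\zeta$ and $z_*=(m,a_m)$, set
\begin{equation}\label{Xi}
\Xi(\zeta)=\sum_{n=0}^\infty\frac1{n!}\int_{X^n}\det\begin{pmatrix}\mathcal M^\zeta(z_i;z_j)&\mathcal M^\zeta(z_i;z_*)\\ \Psi_1^\zeta(0;z_j)&\Psi_1^\zeta(0;z_*)\end{pmatrix}_{1\le i,j\le n}d^nz .
\end{equation}
This is a Fredholm determinant bordered by one row and one column.

\begin{remark}
By (\ref{DL}), Theorem \ref{thm2}, and Theorem \ref{thm1} for profiles with finite support, are limit theorems for the passage times (\ref{H}). The main theorem of \cite{Jo17} is the case $m=2$, $\mathcal I=\emptyset$, with $\hh(0)=0$ and $\hh=-\infty$ elsewhere. In the notation of that paper, $x_k=-\nu_kt_k^{2/3}$ and $a_k=(\eta_k-\nu_k^2)t_k^{1/3}$. We have not tried to transform one formula into the other directly.
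\end{remark}

\begin{remark}
If $t_k=t_m$ and $k\notin\mathcal I$, the determinant is entire in $\theta_k$, and the integration simply sets $\theta_k=0$. At a single time we therefore recover $\det(I+F-K)$, the formula of \cite{MQR}. For two points with $t_1<t_2$ and any profile, one integral over $\theta=\theta_1$ remains, and
\[
\mathcal M_\theta=\begin{pmatrix}(\theta-1)K_{11}&F_{12}-K_{12}\\(\theta-1)K'_{21}&-K'_{22}-(1-\theta^{-1})R_{21}\chi_-F_{12}\end{pmatrix},\qquad
K'_{2l}=\theta^{-1}K_{2l}+(1-\theta^{-1})R_{21}\chi_+K_{1l}.
\]
\end{remark}

\begin{remark}
Several ingredients of the proofs are known. Lemma \ref{lem2.1} is a form of the determinantal transition probabilities of \cite{Sch}, \cite{War}, \cite{BF}, \cite{Jo10}. Imposing a constraint at an intermediate time by a counting variable $\theta$ is an idea from \cite{Jo19}, \cite{JR21}. Approximation by profiles with finite support is also used in \cite{NQR}, \cite{LL}. Lemma \ref{lem5.2} uses the Bernstein operator for Schur functions, in the spirit of the difference operators of \cite{BC}. The corner condition in Theorem \ref{thm2} amounts to fixing both ends of a geodesic; work on such geodesics is announced in \cite{LT}.
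\end{remark}

\begin{remark}
We do not obtain all finite-dimensional distributions of $\LL$. For example, two passage times with four different end points and unequal, overlapping time intervals are not covered. Also, (\ref{growth}) holds for every subquadratic profile, but the height stays finite up to time $t_m$ under the weaker bound $1/t_m$. We have no formula in the range between the two constants.
\end{remark}

Section \ref{sect2} gives an exact formula in a discrete model, and Section \ref{sect3} turns it into a Fredholm determinant. Theorem \ref{thm1} is proved in Section \ref{sect4} and Theorem \ref{thm2} in Section \ref{sect5}. Both proofs use one asymptotic lemma, which is proved in Section \ref{sect6}. All circles are positively oriented, and $C$ denotes a constant that may change from line to line.

\section{An exact formula in a discrete model}\label{sect2}

Replace $B_1,\dots,B_N$ in (\ref{H}) by independent Poisson counting processes with rates $\rho_1,\dots,\rho_N>0$, and call the resulting passage time $G$. A \emph{marked point} is a triple $(\mu,n,b)$ with $\mu\in\R$, $0\le n\le N$ and $b\in\Z$. We associate with it the numbers
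\[
A=b+n,\qquad r=N-n .
\]
Fix marked points $\q_i=(\mu_i^0,0,b_i^0)$, $1\le i\le L$, and $\p_k=(\mu_k,n_k,b_k)$, $1\le k\le m$. Assume that $\mu_1^0<\dots<\mu_L^0<\mu_1<\dots<\mu_m$, that $1\le n_1\le\dots\le n_m\le N$, and that $n_k<N$ for $k\in\mathcal I$. The sources are all the $\q_i$ and the $\p_k$ with $k\in\mathcal I$. Let $X_j(\mu)$ be the maximum of $b'+G(\mu',n';\mu,j)$ over the sources $(\mu',n',b')$ with $\mu'\le\mu$ and $n'<j$. We will compute
\[
\mathsf P=\PP[X_{n_k}(\mu_k)\le b_k\text{ for all }k\notin\mathcal I].
\]

The vector $X(\mu)$ is a Markov chain on $\{\xi\in\Z^N;\,\xi_1\le\dots\le\xi_N\}$, which starts at time $\mu_1^0$ from $(b_1^0,\dots,b_1^0)$. At rate $\rho_j$ the coordinate $\xi_j$ increases by one, together with all later coordinates that were equal to it. At a source $(\mu,n,b)$, each $\xi_j$ with $j>n$ is replaced by $\max(\xi_j,b)$.

Our operators act on functions on $\Z$ of at most exponential growth. Let $Z\phi(\xi)=\phi(\xi+1)$, and put
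\[
U_\mu=e^{\mu Z}\quad(\mu\in\R),\qquad D_n(z)=\prod_{j=n+1}^N(z-\rho_j),\qquad D_n=D_n(Z),\qquad \mathcal P=\ker D_0 .
\]
For an $N$-tuple of functions $\phi=(\phi_1,\dots,\phi_N)$ define
\begin{equation}\label{bracket}
\langle\phi\rangle(\xi)=\det\Big(\rho_j^{-\xi_j}(D_j\phi_i)(\xi_j+j)\Big)_{1\le i,j\le N}.
\end{equation}
An operator applied to $\phi$ acts on each component. If $\phi$ is a basis of $\mathcal P$, then $\langle\phi\rangle$ is a non-zero constant. Indeed, in a basis with $\phi_i\in\ker D_{i-1}\setminus\ker D_i$ the matrix is triangular, and $D_i\phi_i$ is a non-zero multiple of $\rho_i^\xi$.

\begin{lemma}\label{lem2.1}
If the chain starts at $\xi$ and runs for a time $\mu$ without meeting a source, then the expected final value of $\langle\phi\rangle$ is $e^{-\mu\sum\rho_j}\langle U_\mu\phi\rangle(\xi)$.
\end{lemma}

\begin{proof}
Formula (\ref{bracket}) makes sense on all of $\Z^N$. Taking the forward difference in $\xi_{j+1}$ replaces column $j+1$ by a multiple of $(D_j\phi_i)(\xi_{j+1}+j+1)$. This is proportional to column $j$ when $\xi_j=\xi_{j+1}+1$. Hence moving the later coordinates along with $\xi_j$ does not change $\langle\phi\rangle$, and the generator acts on it as $\sum_j\rho_j(Z_j-1)$, where $Z_j$ shifts $\xi_j$. Now $\rho_jZ_j$ applies $Z$ to the $\phi_i$ in column $j$. Summing over columns gives the same result as summing over rows, so $e^{-\mu\sum\rho_j}\langle U_\mu\phi\rangle$ solves the backward equation. It grows at most exponentially, and the displacement of the chain is bounded by a Poisson variable, so it equals the expectation.
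\end{proof}

Given $n$ and $b$, let $T\phi=T_{n,b}\phi$ be the element of $\ker D_n$ that agrees with $\phi$ at $A+1,\dots,A+r$. Let $Q\phi$ equal $\phi$ on $(A,\infty)$ and $T\phi$ on $(-\infty,A+r]$, and put $J=Q-T$. Then
\begin{equation}\label{QJ}
D_nQ\phi=D_nJ\phi=1_{(A,\infty)}D_n\phi,\qquad J\phi=0\text{ on }(-\infty,A+r].
\end{equation}
The next lemma shows that one operator represents both a constraint and a source.

\begin{lemma}\label{lem2.2}
Let $\xi_1\le\dots\le\xi_N$, and write $\langle(I+(\theta-1)Q)\phi\rangle(\xi)=\sum_j\pi_j\theta^j$.
\begin{enumerate}
\item If $n\ge1$, then $\sum_{j\le r}\pi_j=1(\xi_n\le b)\langle\phi\rangle(\xi)$.
\item If $n<N$, then $\sum_{j\ge r}\pi_j=\langle\phi\rangle(\xi')$, where $\xi'_j=\xi_j$ for $j\le n$ and $\xi_j'=\max(\xi_j,b)$ for $j>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each column is affine in $\theta$, and $\sum_j\pi_j=\langle\phi\rangle(\xi)$. We use two observations.

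(a) If $j\le n$ and $\xi_j\le b$, then column $j$ does not depend on $\theta$. Indeed, $(D_jQ\phi)(\xi_j+j)$ is a combination of values of $D_nQ\phi$ on $[\xi_j+j,\xi_j+n]$, and these vanish by (\ref{QJ}).

(b) If $\xi_j+j>A$, then column $j$ is $\theta$ times the corresponding column of $\langle\phi\rangle$.

If $\xi_n\le b$, the polynomial has degree at most $r$ by (a). If $\xi_n>b$, it is divisible by $\theta^{r+1}$ by (b). This proves (1).

If $\xi_{n+1}\ge b$, then $\xi'=\xi$ and the polynomial is divisible by $\theta^r$ by (b), so (2) holds. Suppose that $\xi_{n+1}<b$. By (a) the degree is at most $r$, and $\pi_r$ is the determinant with $\phi$ in the columns $j\le n$ and $Q\phi$ in the others. The columns with $\xi_j\ge b$ are those of $\langle\phi\rangle(\xi')$. If $j>n$ and $\xi_j<b$, column $j$ involves only arguments at most $A+r$, so it equals $\rho_j^{-\xi_j}(D_jT\phi)(\xi_j+j)$. By telescoping, this differs from $\rho_j^{-b}(D_jT\phi)(b+j)$ by a combination of values of $D_{j-1}T\phi$. Since $D_nT\phi=0$, induction on $j$ shows that every such value is a combination of
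\[
(D_lT\phi)(b+l)=(D_l\phi)(b+l),\qquad n<l<j,
\]
with coefficients that do not depend on $\phi$. Column operations now give $\pi_r=\langle\phi\rangle(\xi')$.
\end{proof}

For a marked point $\p=(\mu,n,b)$ put $T_\p=U_\mu T_{n,b}U_{-\mu}$, and define $Q_\p$ and $J_\p$ in the same way. Set
\begin{equation}\label{calK}
\Theta_k=I+(\theta_k-1)Q_{\p_k},\qquad
\mathcal K=T_{\q_1}Q_{\q_2}\cdots Q_{\q_L}=\sum_{i=1}^LT_{\q_i}J_{\q_{i+1}}\cdots J_{\q_L}.
\end{equation}
The last equality holds because each $T_{\q_i}$ is a projection onto $\mathcal P$ and each $Q_{\q_i}$ is the identity on $\mathcal P$. In particular $\mathcal K$ is a projection onto $\mathcal P$.

\begin{proposition}\label{prop2.3}
With $r_k=N-n_k$,
\begin{equation}\label{finite}
\mathsf P=\int\det(\mathcal K\Theta_1\cdots\Theta_m)_{\mathcal P}\prod_{k=1}^m\theta_k^{-r_k}\,d\mathsf m_k(\theta_k).
\end{equation}
\end{proposition}

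\begin{proof}
Integrating a Laurent polynomial against $d\mathsf m_k$ sums the coefficients of its non-positive powers if $k\notin\mathcal I$, and of its non-negative powers if $k\in\mathcal I$. For $n=0$, part (2) of Lemma \ref{lem2.2} reads $\langle\phi\rangle(\xi')=\langle Q\phi\rangle(\xi)$. Let $\phi$ be a basis of $\mathcal P$ with $\langle\phi\rangle=1$. Applying the two lemmas backwards in time gives
\begin{equation}\label{Omega}
\mathsf P=e^{-(\mu_m-\mu_1^0)\sum\rho_j}\int\langle\Omega\phi\rangle(b_1^0,\dots,b_1^0)\prod_k\theta_k^{-r_k}d\mathsf m_k,\qquad
\Omega=U_{-\mu_1^0}Q_{\q_2}\cdots Q_{\q_L}\Theta_1\cdots\Theta_mU_{\mu_m}.
\end{equation}
The bracket depends only on the values of $\Omega\phi$ at $b_1^0+1,\dots,b_1^0+N$. Hence it equals $\det(T_{0,b_1^0}\Omega)_{\mathcal P}$. Since $\det(U_\mu)_{\mathcal P}=e^{\mu\sum\rho_j}$, we obtain (\ref{finite}).
\end{proof}

\section{Fredholm expansion}\label{sect3}

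In this section and the next, all rates equal $1$. Let $C_+$ be a circle around $0$ of radius greater than $2$, and $C_-$ a circle around $1$ of radius less than $1$. For $\p=(\mu,n,b)$ and $s\in\Z$ put
\[
g_\p(z)=e^{-\mu z}z^{A+1}D_n(z),\qquad
(\omega_s(z),\tilde\omega_s(z))=\begin{cases}(z^s,z^{s+1})&\text{if }s\ge0,\\((z-1)^s,(z-1)^{s+1})&\text{if }s<0.\end{cases}
\]
For $s\ge-r$, define a linear functional and a function by
\[
\alpha_\p(s)\phi=\big((D_n\omega_s)(Z)U_{-\mu}\phi\big)(A+1),\qquad
\beta_\p(s)(\xi)=\frac1{2\pi i}\int_{C_\pm}\frac{z^\xi\,dz}{g_\p(z)\tilde\omega_s(z)},
\]
with $C_+$ for $s\ge0$ and $C_-$ for $s<0$. Then
\begin{equation}\label{TJ}
T_\p=\sum_{s=-r}^{-1}\beta_\p(s)\alpha_\p(s),\qquad J_\p=\sum_{s\ge0}\beta_\p(s)\alpha_\p(s).
\end{equation}
It suffices to check this for $\mu=0$. The first identity is then Newton's interpolation formula. The second follows from (\ref{QJ}), because for $s\ge0$ the function $\beta_\p(s)$ vanishes on $(-\infty,A+r+s]$ and $D_n\beta_\p(s)=\delta_{A+1+s}$. Since $\alpha_\p(s)$ maps $z^\xi$ to $g_\p(z)\omega_s(z)$, we have
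\begin{equation}\label{s}
\mathsf s(\p,s;\p',s'):=\alpha_\p(s)\beta_{\p'}(s')=\frac1{2\pi i}\int_{C_\pm}\frac{g_\p(z)\omega_s(z)}{g_{\p'}(z)\tilde\omega_{s'}(z)}\,dz,
\end{equation}
where the contour is chosen by the sign of $s'$.

We abbreviate $\alpha_k=\alpha_{\p_k}$ and $\beta_k=\beta_{\p_k}$, and define matrices indexed by pairs $(k,s)$ with $s\ge-r_k$:
\begin{gather*}
\mathsf F(k,s;l,s')=1(k<l,\,s'\ge0)\,\mathsf s(\p_k,s;\p_l,s'),\qquad
\mathsf R(k,s;l,s')=1(n_k>n_l,\,s'<0)\,\mathsf s(\p_k,s;\p_l,s'),\\
\mathsf K(k,s;l,s')=1(s'\ge0)\,\alpha_k(s)\mathcal K\beta_l(s').
\end{gather*}
By (\ref{calK}) and (\ref{TJ}), for $s'\ge0$,
\begin{equation}\label{Kchain}
\mathsf K(k,s;l,s')=\sum_{i=1}^L\sum_{s_i<0}\ \sum_{s_{i+1},\dots,s_L\ge0}\mathsf s(\p_k,s;\q_i,s_i)\,\mathsf s(\q_i,s_i;\q_{i+1},s_{i+1})\cdots\mathsf s(\q_L,s_L;\p_l,s').
\end{equation}
Let $\Lambda$ and $c$ be as in (\ref{coef}), with $t_j=t_k$ read as $n_j=n_k$.

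\begin{proposition}\label{prop3.1}
We have
\begin{equation}\label{fred}
\det(\mathcal K\Theta_1\cdots\Theta_m)_{\mathcal P}\prod_k\theta_k^{-r_k}=\lim_{\ell\to\infty}\det\big(I+(I+\mathsf Rc)^{-1}(\mathsf K-\mathsf F)\Lambda\big)_{\{1,\dots,m\}\times\{0,\dots,\ell\}}.
\end{equation}
\end{proposition}

\begin{proof}
Truncate the sum for each $J_{\p_k}$ in (\ref{TJ}) at $s=\ell$. As $\ell\to\infty$, the truncated operator applied to a function converges pointwise, with an exponential bound that is uniform in $\ell$. All our operators respect this kind of convergence. It is therefore enough to prove (\ref{fred}) for the truncated operators, without the limit.

Let $\alpha$ be the column of all the functionals $\alpha_k(s)$, $-r_k\le s\le\ell$, and $\beta$ the row of the corresponding functions. Let $\mathsf U_{kl}=1(k<l)\alpha_k\beta_l$. Multiplying out the product gives
\begin{equation}\label{prod}
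\Theta_1\cdots\Theta_m=I+\beta\Lambda(I-\mathsf U\Lambda)^{-1}\alpha .
\end{equation}
Since $\det(I-\mathsf U\Lambda)=1$, Sylvester's identity shows that
\[
\det(\mathcal K\Theta_1\cdots\Theta_m)_{\mathcal P}=\det\big(I+(\alpha\mathcal K\beta-\mathsf U)\Lambda\big).
\]
The columns of this matrix with $s'\ge0$ are those of $I+(\mathsf K-\mathsf F)\Lambda$.

Consider the other columns, and use superscripts $-$ and $+$ for the parts with negative and non-negative indices. The functions $\beta_l^-$ form a basis of the polynomials of degree less than $r_l$, so $\mathcal K\beta_l^-=\beta_l^-$. By (\ref{s}), $\alpha_l^-\beta_l^-=I$ and $\alpha_l^+\beta_l^-=0$. Hence the block of $r_l$ columns indexed by $(l,s')$, $s'<0$, is $\theta_lV_l$, where
\[
V_l=I_l+(1-\theta_l^{-1})\big(1(k>l)\alpha_k\beta_l^-\big)_k
\]
and $I_l$ is the corresponding block of the identity. The same block of $I+\mathsf Rc$ is $V_l'=I_l+c_l(1(n_k>n_l)\alpha_k\beta_l^-)_k$.

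If $j>l$ and $n_j=n_l$, put $Y_{jl}=\alpha_j^-\beta_l^-$. Then $\beta_j^-Y_{jl}=T_{\p_j}\beta_l^-=\beta_l^-$ and $\alpha_j^+\beta_l^-=0$. With sums over these $j$, (\ref{coef}) gives $c_l+(1-\theta_l^{-1})\sum_jc_j=1-\theta_l^{-1}$. Therefore
\[
V_l=V_l'+(1-\theta_l^{-1})\sum_jV_j'Y_{jl},
\]
which is a unitriangular change of columns. Thus the left side of (\ref{fred}) equals $\det(I+\mathsf Rc+(\mathsf K-\mathsf F)\Lambda)$. Finally, $\mathsf Rc$ is nilpotent, and the columns of $\mathsf K-\mathsf F$ with $s'<0$ vanish.
\end{proof}

\section{Scaling limit and proof of the main theorem}\label{sect4}

With a point $p=(x,t)$ and a level $a$ we associate a marked point $\p$ by
\begin{equation}\label{scaling}
n=[2t\ep^{-3}],\qquad\mu=n+4x\ep^{-2},\qquad b=3n+8x\ep^{-2}+2a\ep^{-1}+O(1),
\end{equation}
where $\ep\to0$. For $t<t'$, jointly for any finite number of pairs of points,
\begin{equation}\label{DV}
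\frac\ep2\big[G(\mu,n;\mu',n')-3(n'-n)-8(x'-x)\ep^{-2}\big]\to\LL(x,t;x',t')\quad\text{in distribution.}
\end{equation}
Indeed, by \cite[Theorem 1.7]{DV} the left side converges to $\LL$ in the hypograph topology. So along any sequence $\ep\to0$ there is a coupling in which its upper limit is almost surely at most $\LL$. Its one-point laws also converge to those of $\LL$; this is classical, \cite{Jo01}, and it is also the case $L=m=1$ of the kernel limit below. Hence the convergence holds in probability in this coupling.

At a point with level $a$, we let the index $s$ correspond to the interval of values $u\in a+\delta_s(s,s+1]$, where $\delta_s=\ep/2$ for $s\ge0$ and $\delta_s=\ep$ for $s<0$. Let $u,v$ correspond to $s,s'$ at the points $p,p'$. With $z=2+\ep w$, put
\[
E_\ep(w)=\frac{g_\p(z)\omega_s(z)}{g_\p(2)\omega_s(2)}\cdot\frac{g_{\p'}(2)\omega_{s'}(2)}{g_{\p'}(z)\omega_{s'}(z)}.
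\]
We call the step from $p$ to $p'$ \emph{forward} if $t<t'$, or if $t=t'$ and $x<x'$. We call it \emph{backward} if $t>t'$. Upper signs below refer to forward steps and lower signs to backward steps.

\begin{lemma}\label{lem4.1}
Consider a forward step with $s'\ge0$ or a backward step with $s'\le0$, and any $s\in\Z$. For fixed $u$ and $v$, locally uniformly in $w$,
\[
E_\ep(w)\to e^{(t'-t)w^3/3+(x'-x)w^2-(v-u)w}.
\]
There is a $\lambda_0\ge1$ with the following property. If $\lambda\ge\lambda_0$ and $C_\pm$ passes through $2\pm\lambda\ep$, then there is a constant $C$ such that, for all small $\ep$,
\[
|E_\ep(w)|\le Ce^{\mp\lambda(v-u)+|u|+|v|-|w|^2/C},\qquad z\in C_\pm .
\]
This bound is uniform for levels in compact sets.
\end{lemma}

The proof is given in Section \ref{sect6}. Conjugate the matrix (\ref{s}) by $g_\p(2)\omega_s(2)$ and divide it by $\delta_{s'}$. We regard the result as a piecewise constant kernel $S_\ep(p,u;p',v)$. Then matrix products become integrals, and determinants become Fredholm series. The kernel $S_\ep$ is the integral of $E_\ep(w)\,dw/2\pi i$ times $2/z$ if $s'\ge0$, or times $1/(z-1)$ if $s'<0$. So, for a forward step with $v>a'$ or a backward step with $v\le a'$, and each $\lambda\ge\lambda_0$,
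\begin{equation}\label{Sbound}
S_\ep\to S\ \text{ pointwise},\qquad|S_\ep(p,u;p',v)|\le Ce^{\mp\lambda(v-u)+|u|+|v|}.
\end{equation}
For $S$ itself, (\ref{S}) gives
\begin{equation}\label{Sdirect}
|S_{t,x}(a)|\le e^{td^3/3+xd^2-ad}\qquad\text{if }td+x\ge1 .
\end{equation}

By a \emph{chain} we mean an iterated integral of a product of kernels $S_\ep$, or of kernels $S$, along one or more backward steps followed by one or more forward steps. Each intermediate variable runs over the half-line below its level if it is reached by a backward step, and over the half-line above its level if it is reached by a forward step.

\begin{lemma}\label{lem4.2}
Let the first variable $u$ and the last variable $v$ of a chain lie above their levels. Then for each large $\lambda$ and all small $\ep$, the chain is bounded by $Ce^{-\lambda(u+v)}$. A chain of kernels $S_\ep$ converges pointwise to the same chain of kernels $S$.
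\end{lemma}

\begin{proof}
Use (\ref{Sbound}) with exponents that decrease by $3$ at each step and end at $\lambda+1$. On its half-line, each intermediate variable $u'$ then carries a factor at most $Ce^{-|u'|}$. The end variables carry a factor at most $Ce^{-\lambda(u+v)}$. Dominated convergence gives the limit.
\end{proof}

We also record how to control the Fredholm series. Put $\kappa_k=\lambda_0+4(m-k)$. Consider a kernel on $X$ that is a finite sum of two kinds of terms: terms bounded by $Ce^{-\lambda(u+v)}$ with $\lambda\ge\kappa_1+1$, and single forward steps from $p_k$ to $p_l$ with $k<l$. Such a kernel $\mathcal M$ satisfies
\begin{equation}\label{Had}
e^{-\kappa_ku}|\mathcal M(k,u;l,v)|e^{\kappa_lv}\le Ce^{-u-v}.
\end{equation}
For the single steps, use the exponent $\kappa_l+2$ in (\ref{Sbound}). By Hadamard's inequality, the $n$th term of the Fredholm series is then at most $C^nn^{n/2}/n!$. So under a uniform bound (\ref{Had}), pointwise convergence of the kernels implies convergence of the determinants.

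\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: profiles with finite support.} Assume that $\hh(y_i)=f_i$ for $y_1<\dots<y_L$, and that $\hh=-\infty$ elsewhere. Let $\q_i$ and $\p_k$ be obtained from $(q_i,f_i)$ and $(p_k,a_k)$ by (\ref{scaling}), and take $N=2n_m$. For small $\ep$ these points are ordered as in Section \ref{sect2}, and $n_j<n_k$ exactly when $t_j<t_k$. Each value of $\LL$ has a continuous distribution, so (\ref{DV}) shows that $\mathsf P$ converges to the left side of (\ref{main}).

Expand the inverse in (\ref{fred}) and insert (\ref{Kchain}). Apart from $\mathsf F\Lambda$ itself, every term is a multiple of a chain. The restrictions $s\ge-r$ disappear in the limit. Thus (\ref{Had}) holds uniformly in $\ep$, $\ell$ and $\theta$. Letting first $\ell\to\infty$ and then $\ep\to0$, we obtain (\ref{main}) with $\mathcal M_\theta$ replaced by
\begin{equation}\label{Mfin}
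\chi_+(I+R\chi_-c)^{-1}(\tilde K-F)\chi_+\Lambda ,
\end{equation}
where $\tilde K$ is given by (\ref{Kt}).

\emph{Step 2: $\tilde K=K$ for these profiles.} By (\ref{S}), both $\psi(y,\mathbf B(y))$ and $\varphi(-y,\mathbf B(-y))$ are martingales in $y$. Give $\mathbf B(0)$ Lebesgue measure; the resulting measure $\mathbf E$ on paths is invariant under translations in $y$. For $Y>\max|y_i|$ consider
\[
\mathbf E\big[\varphi(-Y,\mathbf B(-Y))\,\psi(Y,\mathbf B(Y));\ \mathbf B(y_i)\le f_i\text{ for some }i\big].
\]
This converges absolutely, since $\varphi(\pm Y,b)$ and $\psi(\pm Y,b)$ are $O(e^{\lambda b})$ by (\ref{Sdirect}). Decomposing according to the largest such $i$ gives (\ref{Kt}). On the other hand, the event is the union of $\{\tau_+<\infty\}$ and $\{\tau_->-\infty\}$. Inclusion--exclusion, the independence of the two halves of $\mathbf B$ given $\mathbf B(0)$, and optional stopping give (\ref{K}).

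\emph{Step 3: removing $K$ from the lower half-lines.} The kernel (\ref{Mfin}) involves $K(k,u;l,v)$ for $u\to-\infty$, where we have no exponential bound that is uniform in the support of $\hh$. We avoid this region by the identity
\begin{equation}\label{flip}
(I+R\chi_-c)^{-1}K=W(I-R\chi_+\hat c)^{-1}K .
\end{equation}
To prove it, fix $(l,v)$ and put $\phi_k=K(k,\cdot\,;l,v)$. By (\ref{Kt}) and (\ref{Sdirect}), $|\phi_k(u)|\le C_\lambda e^{-\lambda u}$ on $\R$ for all large $\lambda$. The operators $R_{kj}$ and $\chi_\pm$ preserve this property, so all the integrals below converge absolutely. By (\ref{S}), the kernels of two backward steps compose to the kernel of the combined step. Hence $R_{kj}R_{ji}=R_{ki}$ and $R_{kj}\phi_j=\phi_k$ for $t_i<t_j<t_k$.

Let $\eta=(I-R\chi_+\hat c)^{-1}\phi$. Then, for $t_j<t_k$,
\[
\eta_k=\phi_k+\sum_{t_i<t_k}\hat c_iR_{ki}\chi_+\eta_i,\qquad R_{kj}\eta_j=\phi_k+\sum_{t_i<t_j}\hat c_iR_{ki}\chi_+\eta_i .
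\]
Insert these formulas into
\[
\big((I+R\chi_-c)W\eta\big)_k=W_k\eta_k+\sum_{t_j<t_k}c_jW_j\big(R_{kj}\eta_j-R_{kj}\chi_+\eta_j\big).
\]
Put $W_i^+=\prod_{t_j\le t_i}\theta_j^{-1}$. The sum of $c_jW_j$ over all $j$ with $t_j=t_i$ equals $W_i-W_i^+$. By telescoping, the coefficient of $\phi_k$ is therefore $1$, and the coefficient of $R_{ki}\chi_+\eta_i$ is $\hat c_iW_i^+-c_iW_i=0$. This proves (\ref{flip}), and hence the theorem for profiles with finite support.

\emph{Step 4: a uniform bound on $K$.} By (\ref{growth}), $\hh(y)\le\delta y^2+C_0$ for some $0<\delta<3/(4t_m)$. Fix a large $\lambda$, write $t=t_l$, and let $y\ge0$, $b\le\delta y^2+C_0$ and $v>a_l$. Apply (\ref{Sdirect}) to $\psi(y,b)=S_{t,x_l-y}(v-b)$ with $d=\lambda+3y/(2t)$. This gives
\begin{equation}\label{psib}
\log|\psi(y,b)|\le\lambda(b-v)-\frac3{2t}\Big(\frac3{4t}-\delta\Big)y^3+C(1+y^2).
\end{equation}
Using $b\le\delta y^2+C_0$ once more, we see that $|\psi(y,b)|\le Ce^{-\lambda v}e^{\pm\lambda b-\lambda^2y}$ for either sign. Since $e^{\pm\lambda\mathbf B(y)-\lambda^2y}$ is a positive martingale, optional stopping gives
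\[
|\hat\psi(b)|\le Ce^{-\lambda v-\lambda|b|}.
\]
Also $|\psi(0,b)|\le Ce^{\lambda(b-v)}$ for all $b$. The same bounds hold for $\hat\varphi$ and $\varphi$, with $u$ in place of $v$. In each product in (\ref{K}), use the exponent $\lambda+1$ for a factor with a hat. We get
\begin{equation}\label{Kb}
|K(k,u;l,v)|\le C_\lambda e^{-\lambda(u+v)}\quad\text{on }X\times X
\end{equation}
for all large $\lambda$, uniformly over all profiles below $\delta y^2+C_0$. By (\ref{Sdirect}), the operator $R\chi_+$ preserves this family of bounds. Hence $\mathcal M_\theta$ satisfies (\ref{Had}), uniformly over these profiles.

\emph{Step 5: approximation.} Choose a countable set of points $y_j$ such that the points $(y_j,\hh(y_j))$ are dense in the graph of $\hh$ over $\{\hh>-\infty\}$. Include $0$ if $\hh(0)>-\infty$. Let $\hh_L$ equal $\hh$ at the first $L$ of these points, and $-\infty$ elsewhere. Since $\LL$ is continuous, the heights for $\hh_L$ increase to the height for $\hh$. So the left side of (\ref{main}) converges.

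Write $\mathbf B=b+\mathbf B_0$ and regard the hitting times as functions of $b$ for a fixed path $\mathbf B_0$. The times $\tau_+$ for $\hh_L$ decrease to a limit $\tau^\circ(b)$. By the density of the chosen points and the continuity of $\mathbf B_0$,
\[
\tau_+(b)\le\tau^\circ(b)\le\tau_+(b+\eta)\qquad\text{for all }\eta>0 .
\]
The function $\tau_+(b)$ is non-decreasing, so $\tau^\circ(b)=\tau_+(b)$ for all but countably many $b$. By Fubini's theorem, for almost every $b$ this equality holds almost surely. By (\ref{psib}), $\psi$ is bounded on the region where the hitting can occur. Hence $\hat\psi(b)$ converges for almost every $b$, and so does $\hat\varphi(b)$. By the bounds of Step 4, $K$ and $\mathcal M_\theta$ converge pointwise, and the right side of (\ref{main}) converges.
\end{proof}

\section{Proof of the formula for the Airy sheet}\label{sect5}

We return to general rates, and take $\mathcal I=\emptyset$ and $n_k=N$ for all $k$. Put
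\begin{gather*}
G_{ik}=G(\mu_i^0,0;\mu_k,N),\qquad\bar\mu=\mu_m-\mu_1^0,\qquad\bar b=b_m-b_1^0\ge0,\\
\mathcal E=\{G_{ik}\le b_k-b_i^0\text{ for all }i,k\}.
\end{gather*}
Thus $\mathsf P=\PP[\mathcal E]$. The event $\mathcal E$ constrains all $Lm$ passage times. The first lemma shows that the unwanted constraints disappear when $G_{1m}$ takes its largest allowed value. The second lemma extracts this value by varying the rates.

\begin{lemma}\label{lem5.1}
If $G_{1m}=\bar b$, and the inequalities defining $\mathcal E$ hold whenever $i=1$ or $k=m$, then they all hold.
\end{lemma}

\begin{proof}
Take optimal paths for $G_{1m}$ and $G_{ik}$, and form the coordinatewise minimum and maximum of their jump times. This gives paths for $G_{1k}$ and $G_{im}$ with the same total weight. Hence $G_{ik}\le G_{1k}+G_{im}-G_{1m}\le b_k-b_i^0$.
\end{proof}

\begin{lemma}\label{lem5.2}
The function $f(\rho)=e^{\bar\mu\sum\rho_j}\PP[\mathcal E]$ is a symmetric polynomial, and the limit
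\[
f^*(\rho_1,\dots,\rho_{N-1})=\lim_{\rho_N\to\infty}\rho_N^{-\bar b}f(\rho)
\]
exists. Let $\rho^{(j)}$ be $\rho$ with $\rho_j$ omitted. For distinct rates,
\begin{equation}\label{Bern}
\PP[\mathcal E,\,G_{1m}=\bar b]=e^{-\bar\mu\sum\rho_j}\sum_{j=1}^N\frac{\rho_j^{\bar b+N-1}}{\prod_{l\ne j}(\rho_j-\rho_l)}f^*(\rho^{(j)}).
\end{equation}
\end{lemma}

\begin{proof}
List the Poisson points in $(\mu_1^0,\mu_m]$ in order of time and record their line numbers. This gives a word in the letters $1,\dots,N$. The density of a configuration is $e^{-\bar\mu\sum\rho_j}$ times the product of the rates of its letters. Each $G_{ik}$ is the length of a longest weakly increasing subsequence in a block of consecutive letters.

Under the RSK correspondence, these lengths depend only on the recording tableau; this is the RSK isometry, \cite{DOV}, \cite{DV}. The shape $\nu$ of the word has $\nu_1=G_{1m}$, and summing over the insertion tableaux produces the Schur polynomial $s_\nu(\rho)$, \cite{Ful}. Hence
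\[
f=\sum_{\nu_1\le\bar b}w_\nu s_\nu,\qquad e^{\bar\mu\sum\rho_j}\PP[\mathcal E,\,G_{1m}=\bar b]=\sum_{\nu_1=\bar b}w_\nu s_\nu,
\]
with coefficients $w_\nu$ that do not depend on $\rho$. It follows that $f^*=\sum_{\nu_1=\bar b}w_\nu s_{(\nu_2,\dots,\nu_N)}$. Now expand the numerator of $s_\nu=\det(\rho_j^{\nu_l+N-l})/\prod_{j<l}(\rho_j-\rho_l)$ along the column $l=1$.
\end{proof}

Next we compute $f^*$. Let $D'=\prod_{j<N}(Z-\rho_j)$. A prime on $\mathcal P$, $\mathcal K$, $\Omega$, or on an operator attached to a point $\q_i$, means that $D_0$ is replaced by $D'$ and $r=N$ by $N-1$. At the points $\p_k$ we have $r_k=0$, and nothing depends on the rates. Put $A_k=b_k+N$ and
\[
\gamma=U_{\mu_m}\delta_{A_m},\qquad\Psi=\alpha'_{\q_1}(0)J'_{\q_2}\cdots J'_{\q_L}.
\]

\begin{lemma}\label{lem5.3}
With $\alpha$, $\beta$ and $\mathsf F$ indexed by $\{1,\dots,m\}\times\{0,\dots,\ell\}$,
\begin{equation}\label{border}
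e^{-\bar\mu\sum_{j<N}\rho_j}f^*(\rho_1,\dots,\rho_{N-1})=\lim_{\ell\to\infty}\det\begin{pmatrix}I+\mathsf F-\alpha\mathcal K'\beta&\alpha\gamma-\alpha\mathcal K'\gamma\\\Psi\beta&\Psi\gamma\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Since $r_k=0$, the integrations in (\ref{Omega}) set all $\theta_k=0$. Thus, with $b=b_1^0$,
\[
f(\rho)=\det\big((\Omega\rho_j^\xi)(b+l)\big)_{1\le j,l\le N}\Big/\det\big(\rho_j^{b+l}\big)_{1\le j,l\le N}.
\]
The operator $\Omega$ is a product of operators $U_\mu$, $Q_{0,b_i^0}$ and $1_{(-\infty,A_k]}$, and its last factor is $1_{(-\infty,A_m]}$. Each factor computes the value at $\xi$ from values at points $\ge\xi$. So only the finite window $b<\xi\le A_m$ matters.

Let $\rho_N\to\infty$. On this window, $\rho_N^{\xi-A_m}\to\delta_{A_m}$. Also $Q\to Q'$, because $Q$ extends a function to the left by the recursion $(1-Z/\rho_N)D'\phi=0$. The denominator is asymptotic to $\rho_N^{b+N}\det(\rho_j^{b+l})_{j,l<N}$, and $A_m-b-N=\bar b$. In the numerator, use row operations to replace evaluation at $b+N$ by $\phi\mapsto(D'\phi)(b+1)$. We find that $f^*$ is the determinant of the map on $\mathcal P'\oplus\mathbb C$ given by
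\[
(\phi,z)\mapsto\Big(T'_{0,b}\Omega'(\phi+z\delta_{A_m}),\ \big(D'\Omega'(\phi+z\delta_{A_m})\big)(b+1)\Big).
\]
The functional $\alpha'_{\q_1}(0)$ and the operators $J'_{\q_i}$ vanish on $\mathcal P'$, so $\alpha'_{\q_1}(0)Q'_{\q_2}\cdots Q'_{\q_L}=\Psi$. Put $\iota(\phi,z)=\phi+z\gamma$ and $\mathcal K^+=(\mathcal K',\Psi)$. Removing the outer factors $U$ as in Proposition \ref{prop2.3}, we see that the left side of (\ref{border}) is $\det(\mathcal K^+\Theta_1\cdots\Theta_m\iota)$.

Truncate as before. By (\ref{prod}) with $\Lambda=-I$, and since $\det(I+\mathsf F)=1$, this determinant equals
\[
\det\big(\mathcal K^+\iota-\mathcal K^+\beta(I+\mathsf F)^{-1}\alpha\iota\big)
=\det\begin{pmatrix}I+\mathsf F&\alpha|_{\mathcal P'}&\alpha\gamma\\\mathcal K'\beta&I&\mathcal K'\gamma\\\Psi\beta&0&\Psi\gamma\end{pmatrix}.
\]
The Schur complement of the middle block gives (\ref{border}).
\end{proof}

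\begin{proof}[Proof of Theorem \ref{thm2}]
We first write the entries in (\ref{border}) as contour integrals, for rates close to $1$. The formula for $J_\p$ in (\ref{TJ}) holds for general rates, with the same proof. For $T_\p$ and $z'\in C_+$ we have
\[
T_\p(z')^\xi=\frac1{2\pi i}\int_{C_-}\frac{z^\xi g_\p(z')}{g_\p(z)(z'-z)}\,dz,\qquad\frac1{z'-z}=\sum_{s<0}\frac{\omega_s(z')}{\tilde\omega_s(z)}.
\]
Indeed, for $\mu=0$ the integral belongs to $\ker D_n$. For $A<\xi\le A+r$, its integrand is $O(z^{-2})$ at infinity and has $z'$ as its only pole outside $C_-$, so the integral equals $(z')^\xi$. It follows that (\ref{Kchain}) still holds, with $\mathsf s$ defined by the integral in (\ref{s}) and with $s_i$ running over all negative integers. The function $\gamma$ is given by the integral for $\beta_m(0)$ with an extra factor $z$, and $\alpha_m\gamma=0$.

When the rates are $\rho^{(j)}$, we have $D'(z)=D_0(z)/(z-\rho_j)$. So the integrand in (\ref{s}) acquires the factor $(z-\rho_j)^{-1}$ for a step from $\q_L$ to $\p_l$, and the factor $z-\rho_j$ for a step from $\p_k$ to $\q_i$. The other steps are unchanged. In these two factors replace $\rho_j$ by a complex variable $\eta$, and call the right side of (\ref{border}) $\Xi_\rho(\eta)$.

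Now use the scaling (\ref{scaling}), with $N=[2\ep^{-3}]$ and the points and levels of Theorem \ref{thm2}. Fix $d\ge\lambda_0$, and write $\eta=2+\ep\zeta$ for $|\eta-1|\le1-d\ep$. Consider first $\rho=\mathbf 1=(1,\dots,1)$. The two factors are $\ep^{-1}(w-\zeta)^{-1}$ and $\ep(w-\zeta)$. For $z\in C_+$ we have $|w-\zeta|\ge1$. Therefore, on $C_+$ and $C_-$ respectively,
\[
|w-\zeta|^{-1}\le2\,\frac{1+|w|}{1+|\zeta|},\qquad|w-\zeta|\le(1+|w|)(1+|\zeta|).
\]
The factors $1+|w|$ are absorbed by the Gaussian in Lemma \ref{lem4.1}. Each chain in $\alpha\mathcal K'\beta$ and $\alpha\mathcal K'\gamma$ contains one factor of each kind. So these chains obey the bound of Lemma \ref{lem4.2} uniformly in $\zeta$. By the proof of that lemma, the rescaled last row is at most $C\ep^{-1}e^{-\lambda v}$.

Compared with the rescaled column $(m,0)$, the last column carries the factor $\delta_0z=\ep z/2$, which cancels the $\ep^{-1}$ from the last row in the limit. Hence (\ref{Had}) and Hadamard's inequality give
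\begin{equation}\label{Xilim}
\frac{g_{\p_m}(2)}{g_{\q_1}(2)}\,\Xi_{\mathbf 1}(2+\ep\zeta)\to\Xi(\zeta),
\end{equation}
and the left side is bounded uniformly in $\ep$, in $\zeta$, and for $a_m$ in compact sets.

For a fixed small $\ep$, the ratio $D_0(z)/(z-1)^N$ tends to $1$ uniformly on our contours as $\rho\to\mathbf 1$. So the same bounds hold for $\rho$ near $\mathbf 1$. They show that $\Xi_\rho(\eta)$ is analytic in $\eta$ in the disc and jointly continuous in $(\rho,\eta)$. By (\ref{Bern}), (\ref{border}) and the residue theorem,
\[
\PP[\mathcal E,\,G_{1m}=\bar b]=\frac1{2\pi i}\int_{|\eta-1|=1-d\ep}\frac{\eta^{\bar b+N-1}e^{-\bar\mu\eta}}{D_0(\eta)}\,\Xi_\rho(\eta)\,d\eta
=\frac1{2\pi i}\int_{|\eta-1|=1-d\ep}\frac{g_{\p_m}(\eta)}{g_{\q_1}(\eta)}\,\Xi_\rho(\eta)\,\frac{d\eta}\eta
\]
for distinct rates near $1$. By continuity this also holds for $\rho=\mathbf 1$.

Apply Lemma \ref{lem4.1} to the backward step from $p_m$ to $q_1$, with $s=s'=0$, and note that $|\eta|^{-1}\le C(1+|\zeta|)$ on the circle. Together with (\ref{Xilim}) this gives
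\[
\frac2\ep\,\PP[\mathcal E,\,G_{1m}=\bar b]\to\frac1{2\pi i}\int_{\Gamma_{-d}}e^{-\zeta^3/3-(x_m-y_1)\zeta^2+a_m\zeta}\,\Xi(\zeta)\,d\zeta,
\]
boundedly for $a_m$ in compact sets. In particular the limit is non-negative.

Finally, keep $b_k-b_1^0$, $k<m$, and $b_m-b_i^0$, $i>1$, fixed, and let $\bar b$ vary. This corresponds to $f_i=a_m-a_i'$, and a unit step in $\bar b$ changes $a_m$ by $\ep/2$. By Lemma \ref{lem5.1}, the sum over $\bar b$ is the probability of the discrete version of the event in (\ref{sheet}). For bounded $\mathcal J$, the theorem follows from (\ref{DV}) and dominated convergence. The general case follows by monotone convergence.
\end{proof}

\section{Analysis of the contour integrals}\label{sect6}

\begin{proof}[Proof of Lemma \ref{lem4.1}]
Let $\Delta$ denote the value at $\p'$ minus the value at $\p$. The logarithm of $g_\p/g_{\p'}$ is
\[
\Phi(z)=\Delta\mu\,z+\Delta n\log(z-1)-\Delta A\log z .
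\]
By (\ref{scaling}), $\Delta\mu=\Delta n+4\Delta x\,\ep^{-2}$ and $\Delta A=4\Delta n+8\Delta x\,\ep^{-2}+2\Delta a\,\ep^{-1}+O(1)$. Hence
\[
\Phi'(z)=\Delta n\frac{(z-2)^2}{z(z-1)}+4\Delta x\,\ep^{-2}\,\frac{z-2}z-\frac{2\Delta a\,\ep^{-1}+O(1)}z,
\]
so that $\ep\Phi'(2+\ep w)\to\Delta t\,w^2+2\Delta x\,w-\Delta a$ locally uniformly. By the choice of $\delta_s$, we have $\omega_s(2+\ep w)/\omega_s(2)\to e^{(u-a)w}$ for both signs of $s$. This proves the limit. It also shows that $\Phi(2\pm\lambda\ep)-\Phi(2)$ is bounded.

We turn to the bound. Write $z_\pm=2\pm\lambda\ep$ and $\sigma=\re z$. On $C_\pm$ we have $|\omega_s(z)|\le\omega_s(z_\pm)$ for all $s$, with equality when $\pm s\ge0$. Moreover
\[
\log\frac{\omega_s(z_\pm)}{\omega_s(2)}=(\pm\lambda+O(\ep))(u-a)+O(1).
\]
So for small $\ep$, the factors $\omega$ contribute at most $Ce^{\mp\lambda(v-u)+|u|+|v|}$. It remains to bound $\re\Phi(z)-\Phi(z_\pm)$.

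For a forward step, $\Delta n\ge0$, and on $C_+$,
\[
\re\Phi(z)=\Delta\mu\,\sigma+\tfrac12\Delta n\log(z_+^2+1-2\sigma)+\text{const}.
\]
This is a concave function of $\sigma$. Its slope at $\sigma=z_+$ is
\[
\Delta\mu-\Delta n(1+\lambda\ep)^{-2}=4(\Delta x+\lambda\Delta t+o(1))\ep^{-2}.
\]
For a backward step, $\Delta A<0$ when $\ep$ is small, and on $C_-$,
\[
\re\Phi(z)=\Delta\mu\,\sigma-\tfrac12\Delta A\log\big((1-\lambda\ep)^2-1+2\sigma\big)+\text{const}.
\]
This is again concave in $\sigma$, and its slope at $\sigma=z_-$ is
\[
\Delta\mu-\Delta A(2-\lambda\ep)^{-2}=2(\Delta x-\lambda\Delta t+o(1))\ep^{-2}.
\]
In both cases the slope is at least $\ep^{-2}/C$ when $\lambda$ is large. On a circle of radius $\varrho$ with rightmost point $z_\pm$, we have
\[
z_\pm-\sigma=\frac{|z-z_\pm|^2}{2\varrho}=\frac{\ep^2|w\mp\lambda|^2}{2\varrho}.
\]
A concave function lies below its tangent, so $\re\Phi(z)-\Phi(z_\pm)\le-|w\mp\lambda|^2/C$. This completes the proof.
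\end{proof}

\begin{thebibliography}{99}
\bibitem{BLL} J. Baik, Y. Liao, Z. Liu, \emph{Periodic KPZ fixed point with general initial conditions}, arXiv:2603.01964.
\bibitem{BL} J. Baik, Z. Liu, \emph{Multipoint distribution of periodic TASEP}, J. Amer. Math. Soc. 32 (2019).
\bibitem{BC} A. Borodin, I. Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields 158 (2014).
\bibitem{BF} A. Borodin, P. L. Ferrari, \emph{Large time asymptotics of growth models on space-like paths I: PushASEP}, Electron. J. Probab. 13 (2008).
\bibitem{BGW} A. Borodin, V. Gorin, M. Wheeler, \emph{Shift-invariance for vertex models and polymers}, arXiv:1912.02957.
\bibitem{Dau} D. Dauvergne, \emph{Hidden invariance of last passage percolation and directed polymers}, arXiv:2002.09459.
\bibitem{DOV} D. Dauvergne, J. Ortmann, B. Vir\'ag, \emph{The directed landscape}, Acta Math. 229 (2022).
\bibitem{DV} D. Dauvergne, B. Vir\'ag, \emph{The scaling limit of the longest increasing subsequence}, arXiv:2104.08210.
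\bibitem{Dot} V. Dotsenko, \emph{Two-time free energy distribution function in (1+1) directed polymers}, J. Stat. Mech. (2013).
\bibitem{Ful} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.
\bibitem{Jo01} K. Johansson, \emph{Discrete orthogonal polynomial ensembles and the Plancherel measure}, Ann. of Math. 153 (2001).
\bibitem{Jo10} K. Johansson, \emph{A multi-dimensional Markov chain and the Meixner ensemble}, Ark. Mat. 48 (2010).
\bibitem{Jo17} K. Johansson, \emph{Two time distribution in Brownian directed percolation}, Comm. Math. Phys. 351 (2017); arXiv:1502.00941.
\bibitem{Jo19} K. Johansson, \emph{The two-time distribution in geometric last-passage percolation}, Probab. Theory Related Fields 175 (2019).
\bibitem{JR21} K. Johansson, M. Rahman, \emph{Multi-time distribution in discrete polynuclear growth}, Comm. Pure Appl. Math. 74 (2021).
\bibitem{JR22} K. Johansson, M. Rahman, \emph{On inhomogeneous polynuclear growth}, Ann. Probab. 50 (2022).
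\bibitem{LL} Y. Liao, Z. Liu, \emph{Multipoint distributions of the KPZ fixed point with compactly supported initial conditions}, arXiv:2509.03246.
\bibitem{Liu} Z. Liu, \emph{Multipoint distribution of TASEP}, Ann. Probab. 50 (2022).
\bibitem{LT} Z. Liu, T. Tripathi, \emph{A determinant identity for the sum of contour integral matrices}, arXiv:2604.24747.
\bibitem{MQR} K. Matetski, J. Quastel, D. Remenik, \emph{The KPZ fixed point}, Acta Math. 227 (2021).
\bibitem{NQR} M. Nica, J. Quastel, D. Remenik, \emph{One-sided reflected Brownian motions and the KPZ fixed point}, Forum Math. Sigma 8 (2020).
\bibitem{QM} J. Quastel, K. Matetski, \emph{From the totally asymmetric simple exclusion process to the KPZ fixed point}, arXiv:1710.02635.
\bibitem{Rah} M. Rahman, \emph{Revisiting the temporal law in KPZ random growth}, arXiv:2504.19975.
\bibitem{Sch} G. M. Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. 88 (1997).
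\bibitem{War} J. Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. 12 (2007).
\end{thebibliography}

\end{document}
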